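\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{A short analysis of the one-dimensional model\\
for spontaneous cell polarisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a diffusion equation on the half-line whose drift is the value of
the density at the origin. Calvez, Hawkins, Meunier and Voituriez showed that
solutions of mass at most one are global and approach a self-similar or an
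exponential profile. We give a short, self-contained proof, which uses no
regularised problem, no compactness argument and no logarithmic Sobolev or
transport inequality. Convergence follows from two elementary inequalities for
the cumulated density. The proof also gives uniqueness, removes the second
moment assumption at the critical mass, and yields blow-up for all data of
larger mass.
\end{abstract}

\section{Introduction}

Many cells are able to choose a front and a back in the absence of any external
cue. Hawkins, B\'enichou, Piel and Voituriez \cite{HBPV} proposed the following
mechanism. Molecular markers diffuse in the cytoplasm, and motors carry them to
the membrane along filaments. The filaments are organised by the markers which
have already reached the membrane, so that accumulation reinforces itself.
Calvez, Hawkins, Meunier and Voituriez \cite{CHMV} showed that, in one space
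dimension, the total mass of markers decides whether this feedback or diffusion
prevails. Our purpose is to give a simpler proof of their result.

\subsection{The one-dimensional model}

The density of markers $n(t,z)\ge0$ solves
\begin{equation}\label{eq:model}
\left\{\begin{array}{l}
\partial_t n=\partial_{zz}n+n(t,0)\,\partial_z n\,,\qquad t>0\,,\ z>0\,,\medskip\\
\partial_z n(t,0)+n(t,0)^2=0\,,\qquad n(0,\cdot)=n_0\,.
\end{array}\right.
\end{equation}
Integrals without limits are taken over $z>0$, and $\|\cdot\|_p$ is the norm of
$L^p(\R_+)$. We write $M=\int n_0>0$ for the mass and $J_0=\int zn_0$ for the
first moment. When $M<1$ we set
\begin{equation}\label{eq:G}
G(y)=\alpha\exp\left(-\alpha y-y^2/2\right)\,,\qquad\text{with $\alpha>0$ such that}\quad\int G=M\,.
\end{equation}
This determines $\alpha$, since $\int G=\int\exp(-z-z^2/(2\alpha^2))\dd z$
increases from $0$ to $1$ with $\alpha$.

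\begin{theorem}[Global existence and long-time behaviour: $M\le1$]\label{th:main}
Let $n_0\ge0$ satisfy $M\le1$, $J_0<\infty$ and $\int n_0(\log n_0)_+<\infty$.
Then \eqref{eq:model} has a unique global weak solution (Definition
\ref{def:weak}). For every finite $T$,
\begin{equation}\label{eq:bounds}
\sup_{0<t<T}\int n(\log n)_+\dd z<\infty\,,\qquad
\int_0^T\!\!\int n\,(\partial_z\log n)^2\dd z\dd t<\infty\,.
\end{equation}
Moreover, as $t\to\infty$:
\begin{itemize}
\item[(i)] if $M<1$, then
$\displaystyle\Big\|n(t,z)-\frac1{\sqrt{1+2t}}\,G\Big(\frac z{\sqrt{1+2t}}\Big)\Big\|_1=O(t^{-1/4})$;
\item[(ii)] if $M=1$, then $\|n(t,z)-\alpha e^{-\alpha z}\|_1\to0$, where $\alpha=1/J_0$.
\end{itemize}
\end{theorem}

\begin{theorem}[Blow-up: $M>1$]\label{th:BU}
Let $n_0\ge0$ be integrable with $M>1$, and take $\lambda>0$ so small that
$\int e^{-\lambda z}n_0>1$. Then no weak solution exists beyond the time
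$\lambda^{-2}\log M$.
\end{theorem}

These statements contain Theorems 1.1 and 1.2 of \cite{CHMV}. There, uniqueness
and the rate in (i) are not asserted, (ii) requires a finite second moment, and
blow-up requires $n_0$ to be non-increasing.

\begin{remark}[Earlier proofs]
In \cite{CHMV} the boundary value is regularised, and a solution is extracted
by the Aubin--Simon lemma in a space with a tailored modulus of continuity.
Convergence is obtained by extracting limits of time translates and identifying
them. For $M<1$ this relies on a corrected entropy in self-similar variables.
Lepoutre, Meunier and Muller \cite{LMM} start from this existence theory and
obtain rates from the logarithmic Sobolev and HWI inequalities. The corrected
entropy is finite only for data with a second moment, and for such data their
rate is better than the one in (i). They also prove a comparison principle for
the cumulated densities of classical solutions, use it with self-similar
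barriers, and remove the monotonicity assumption for blow-up.
\end{remark}

\begin{remark}[Related formulations]
Baker, Hambly and Jettkant \cite{BHJ} study \eqref{eq:model} as a
McKean--Vlasov equation for a reflected Brownian motion. They prove
well-posedness, comparison, breakdown for $M>1$, and convergence to the same
profiles. This convergence is in the Wasserstein distance $W_1$ rather than in
$L^1$, and assumes a second moment when $M=1$. The cumulated density also solves
a supercooled Stefan problem. The speed of the front in that problem was studied
by Ricci and Xie \cite{RX} and, through the Laplace transform, by Blore and
Hambly \cite{BH}.
\end{remark}

\subsection{Method of proof}

The solution is obtained from the contraction mapping theorem, with a time of
existence that depends only on the mass and the entropy. The entropy identity
then makes it global, by the same argument for $M<1$ and $M=1$.

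For $M=1$, the key point is the pointwise bound
\[
n(t,z)\le n(t,0)\int_z^\infty n(t,y)\dd y+\sqrt{D(t)}\,,
\]
where $D$ is the dissipation of entropy. It bounds the entropy by an explicit
concave function of $n(t,0)$ and $D(t)$ (Lemma \ref{lem:key}), and it remains
only to average in time. To our knowledge this argument is new. For $M<1$, the
$L^1$ distance between two cumulated densities does not increase (Lemma
\ref{lem:comp}), and one use of Duhamel's formula turns this into (i).

The other ingredients have precedents. The moment identity, the entropy
identity, the trace inequality, and the idea of controlling $n(t,0)$ through the
entropy come from \cite{CHMV}. The fixed point follows the scheme of Kato
\cite{Kato}; see \cite{MS} for local existence in a critical space for a related
model. Lemma \ref{lem:comp} is an integral form of the comparison principle of
\cite{LMM}, proved in the manner of Kato's inequality. The self-similar solution
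issued from the origin is also the reference solution in \cite{BHJ}. The Laplace
transform identity is known for the Stefan problem \cite{LO,BH}, and its use for
blow-up is suggested in \cite{CHMV}. All the facts about \eqref{eq:model} that
we need are proved below. From outside we use only the standard theory of the
linear heat equation and Pinsker's inequality.

Section \ref{sec:exist} deals with existence and uniqueness, Section
\ref{sec:long} with the long-time behaviour, and Section \ref{sec:BU} with
blow-up.

\section{The boundary Keller--Segel equation on the half-line}

We use the notation
\[
a(t)=n(t,0)\,,\qquad j=\partial_zn+an\,,\qquad
u(t,z)=\int_0^zn(t,y)\dd y\,,\qquad J(t)=\int zn=\int(M-u)\,.
\]
The notion of solution is that of \cite{CHMV}.

\begin{definition}\label{def:weak}
A weak solution on $(0,T)$ is a function $n\in L^\infty(0,T;L^1_+(\R_+))$ with
$\partial_zn\in L^1((0,T)\times\R_+)$ such that, for almost every $t$,
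\begin{equation}\label{eq:weak}
\int n(t)\varphi=\int n_0\varphi-\int_0^t\!\!\int j\,\varphi'
\qquad\text{for all }\varphi\in C_c^\infty([0,\infty))\,.
\end{equation}
It is global if this holds for every finite $T$.
\end{definition}

Since $0\le a\le\|\partial_zn\|_1$, both $a$ and $j$ are integrable. By a
cut-off, \eqref{eq:weak} therefore extends to $\varphi=1$, which shows that mass
is conserved, and to $\varphi=e^{-\lambda z}$.

\begin{lemma}[Laplace transform and first moment]\label{lem:moment}
Let $n$ be a weak solution and $\lambda>0$. Then
$\hat n(t)=\int e^{-\lambda z}n(t,z)\dd z$ satisfies
\begin{equation}\label{eq:laplace}
\hat n'=\lambda^2\hat n+\lambda a\,(\hat n-1)\,.
\end{equation}
If $J_0<\infty$, then
\begin{equation}\label{eq:moment}
J(t)=J_0+(1-M)\int_0^ta(s)\dd s\,.
\end{equation}
\end{lemma}

\begin{proof}
We have $\hat n'=\lambda\int je^{-\lambda z}=\lambda(-a+\lambda\hat n+a\hat n)$.
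Hence $(M-\hat n)/\lambda$ has derivative $a(1-\hat n)-\lambda\hat n$. Integrate
in time and let $\lambda\downarrow0$, so that $\hat n\uparrow M$ and
$(M-\hat n)/\lambda\uparrow J$.
\end{proof}

\subsection{Global existence and uniqueness for $M\le1$}\label{sec:exist}

\subsubsection{A priori estimates}

The entropy, the Fisher information and the dissipation are
\[
S=\int n\log n\,,\qquad I=\int_{\{n>0\}}\frac{(\partial_zn)^2}{n}\,,\qquad D=I-a^2\,.
\]
Recall that $\partial_zn=0$ almost everywhere on $\{n=0\}$. The Cauchy--Schwarz
inequality gives
\begin{equation}\label{eq:trace}
a^2\le\|\partial_zn\|_1^2\le MI\,,\qquad\text{hence}\qquad
D\ge(1-M)a^2\ge0\quad\text{for }M\le1\,.
\end{equation}
Since $r(\log r)_-\le rz+e^{-z}$ for $r,z\ge0$, we also have
\begin{equation}\label{eq:neg}
\int n(\log n)_-\le J+1\,.
\end{equation}
We shall check in Lemma \ref{lem:ident} that our solution satisfies the entropy
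identity
\begin{equation}\label{eq:entropy}
S(t)+\int_\tau^tD(s)\dd s=S(\tau)\,,\qquad0<\tau<t\,,
\end{equation}
with $S$ finite and $I$ integrable on $(\tau,t)$. We first draw its consequences.

\begin{proposition}\label{prop:apriori}
Let $n\ge0$ have mass $M\le1$ and satisfy \eqref{eq:moment} and
\eqref{eq:entropy} on $(0,T]$, with $S_0=\lim_{t\to0}S(t)<\infty$. Then
\[
\sup_{0<t\le T}\int n(\log n)_+\le C_T:=S_0+J_0+1+T/4\,,\qquad\int_0^TI\dd t<\infty\,.
\]
\end{proposition}

\begin{proof}
By \eqref{eq:trace}, $(S+J)'=(1-M)a-D\le(1-M)(a-a^2)\le1/4$. With
\eqref{eq:neg}, this gives the first bound. Now let $K=e^{4C_T+1}$, so that
$\int_{\{n>K\}}n\le1/4$. Then
\[
a\le K+\int_{\{n>K\}}|\partial_zn|\le K+\tfrac12\sqrt I\,.
\]
Thus $I=D+a^2\le D+2K^2+I/2$, that is, $I\le2D+4K^2$. Finally
$\int_0^TD=S_0-S(T)<\infty$.
\end{proof}

\subsubsection{Construction of the solution}

Let $g_t(z)=(4\pi t)^{-1/2}e^{-z^2/4t}$. For a function $f$ on $\R_+$, with even
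and odd extensions $f_{\rm e}$ and $f_{\rm o}$, define on $\R_+$
\[
P_tf=g_t*f_{\rm e}\,,\qquad R_tf=g_t'*f_{\rm o}\,.
\]
Then $P_t$ is the Neumann heat semigroup, $P_sR_t=R_{s+t}$ and $\int R_tf=0$.
Moreover
\begin{equation}\label{eq:kernel}
|R_tf|\le Ct^{-1/2}P_{2t}|f|\,,\qquad\text{and}\qquad
P_t(w')=R_tw\quad\text{if }w\in W^{1,1},\ w(0)=0\,.
\end{equation}
Duhamel's formula for \eqref{eq:model} is
\begin{equation}\label{eq:duhamel}
n(t)=P_tn_0+B(n,n)(t)\,,\qquad B(m,n)(t)=\int_0^tm(s,0)\,R_{t-s}n(s)\dd s\,.
\end{equation}
Because $P_sR_t=R_{s+t}$, it can be restarted at any later time, and solutions
on consecutive intervals can be glued. We solve it in the Orlicz norm
\[
\|f\|_*=\inf\Big\{L>0:\ \int\frac{|f|}L\log\Big(e+\frac{|f|}L\Big)\le1\Big\}\ \ge\ \|f\|_1\,.
\]
A family is bounded in this norm exactly when $\int|f|$ and
$\int|f|(\log|f|)_+$ are bounded on it. By Jensen's inequality,
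$\|P_tf\|_*\le\|f\|_*$. We write $C_0$ for the continuous functions on
$[0,\infty)$ that vanish at infinity.

\begin{lemma}[Local solution]\label{lem:local}
If $\|n_0\|_*<\infty$, then \eqref{eq:duhamel} has a solution
$n\in C([0,T^*);L^1)\cap C((0,T^*);C_0)$, for some $T^*\in(0,\infty]$, such that
$\|n(t)\|_*+\sqrt t\,\|n(t)\|_\infty$ is bounded near $t=0$. Either
$T^*=\infty$, or $\|n(t)\|_*$ is unbounded on $(0,T^*)$.
\end{lemma}

\begin{proof}
Let $L\ge\|n_0\|_*$ and $0<\eps\le1$. We work in the Banach space of continuous
maps $n:(0,T]\to L^1\cap C_0$ with finite norm
\[
\tn n=\sup_{0<t\le T}\ \max\Big(\|n(t)\|_*\,,\ \eps^{-1}\sqrt t\,\|n(t)\|_\infty\Big)\,.
\]
If $\tn m,\tn n\le1$, then $|m(s,0)|\le\eps s^{-1/2}$ and
$\|n(s)\|_2\le\eps^{1/2}s^{-1/4}$. By \eqref{eq:kernel} and the bound
$\|P_tf\|_\infty\le Ct^{-1/4}\|f\|_2$,
\begin{align*}
\|B(m,n)(t)\|_*&\le C\eps\int_0^t(t-s)^{-1/2}s^{-1/2}\dd s\le C\eps\,,\\
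\|B(m,n)(t)\|_\infty&\le C\eps^{3/2}\int_0^t(t-s)^{-3/4}s^{-3/4}\dd s\le C\eps^{3/2}t^{-1/2}\,.
\end{align*}
Continuity in $t$ follows by dominated convergence after setting $s=\theta t$.
So $\tn{B(m,n)}\le c\sqrt\eps\,\tn m\,\tn n$ with an absolute constant $c$. Fix
$\eps$ such that $8cL\sqrt\eps\le1$. Splitting $n_0$ at the height $KL$, with
$K>1$, gives
\[
\sqrt t\,\|P_tn_0\|_\infty\le KL\sqrt t+\int_{\{|n_0|>KL\}}|n_0|
\le L\Big(K\sqrt t+\frac1{\log K}\Big)\,.
\]
With $K=e^{2/\eps}$ and $\sqrt T=\eps/(2K)$ we obtain $\tn{P_tn_0}\le L$. Hence
$n\mapsto P_tn_0+B(n,n)$ is a contraction of the closed ball of radius $2L$, and
$T$ depends only on $L$.

The Picard iterates do not depend on $\eps$, which can be made as small as we
like by shortening $T$. Therefore $\|B(n,n)(t)\|_1\to0$ as $t\to0$, and
$n(t)\to n_0$ in $L^1$.

If in addition $n_0\in C_0$, we use the first of the two estimates with
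$\|\cdot\|_\infty$ in place of $\|\cdot\|_*$. For $c$ large enough, it shows that
the iterates are bounded by $2\|n_0\|_\infty$. Then $n$ is also continuous at
$t=0$ in $C_0$. We may thus restart from $n(T)$, glue, and repeat. The successive
time steps have a finite sum only if $\|n(t)\|_*$ is unbounded.
\end{proof}

\begin{lemma}\label{lem:ident}
If also $n_0\ge0$ and $J_0<\infty$, then this solution is non-negative, has mass
$M$, and satisfies \eqref{eq:laplace}, \eqref{eq:moment} and \eqref{eq:entropy}
on $(0,T^*)$.
\end{lemma}

\begin{proof}
We use the $L^2$ theory of the heat equation (see \cite[Chapter 10]{Brezis}), in
the following form. If $f\in L^2(\R_+)$ and $F\in L^2((0,T)\times\R_+)$, then
$v(t)=P_tf+\int_0^tR_{t-s}F(s)\dd s$ belongs to $C([0,T];L^2)\cap L^2(0,T;H^1)$,
and
\[
\langle\partial_tv,\varphi\rangle=-\int(\partial_zv+F)\varphi'
\qquad\text{for }\varphi\in H^1(\R_+)\,.
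\]
Furthermore $\frac{\rm d}{{\rm d}t}\int\Phi(v)=\langle\partial_tv,\Phi'(v)\rangle$
whenever $\Phi\in C^2(\R)$, $\Phi''$ is bounded and $\Phi(0)=\Phi'(0)=0$. (After
reflection, these are statements about
$\partial_tv=\partial_{zz}v+\partial_zF_{\rm o}$ on the whole line.)

This applies to $n$, with $F=an$, on any $[\tau,t]\subset(0,T^*)$. Setting
$\Psi(r)=\int_0^r\rho\,\Phi''(\rho)\dd\rho$, we get
\begin{equation}\label{eq:chain}
\int\Phi(n(t))+\int_\tau^t\!\!\int\Phi''(n)(\partial_zn)^2
=\int\Phi(n(\tau))+\int_\tau^ta\,\Psi(a)\dd s\,.
\end{equation}

First take $\Phi(r)=\sqrt{r^2+\delta^2}-\delta$, for which $0\le\Psi\le\delta$.
Letting $\delta\to0$ and then $\tau\to0$ gives $\|n(t)\|_1\le M$. But
$\int n(t)=M$ by \eqref{eq:duhamel}, so $n\ge0$. The test function
$e^{-\lambda z}$ belongs to $H^1$ and $a$ is integrable near $t=0$, so the proof
of Lemma \ref{lem:moment} gives \eqref{eq:laplace} and \eqref{eq:moment}. In
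particular $n\log n$ is integrable for $t>0$, by \eqref{eq:neg}.

Next take $\Phi''(r)=1/(|r|+\delta)$. As $\delta\downarrow0$, dominated
convergence yields
\[
\int\Phi(n)+M(1+\log\delta)
=\int\Big(n\log(n+\delta)+\delta\log\big(1+\tfrac n\delta\big)\Big)\longrightarrow S\,,
\]
while $\int\Phi''(n)(\partial_zn)^2\uparrow I$ and $\Psi(a)\uparrow a$. So
\eqref{eq:chain} becomes \eqref{eq:entropy}.
\end{proof}

\begin{proof}[Proof of existence in Theorem \ref{th:main}]
Since $\|n(t)\|_*$ is bounded near $t=0$, we have $S_0<\infty$. Proposition
\ref{prop:apriori} then shows that $\|n(t)\|_*$ is bounded on bounded subsets of
$(0,T^*)$. Hence $T^*=\infty$, and \eqref{eq:bounds} holds. By \eqref{eq:trace},
$\partial_zn\in L^1((0,T)\times\R_+)$. We obtain \eqref{eq:weak} by letting
$\tau\to0$ in the weak formulation on $[\tau,t]$.
\end{proof}

\subsubsection{Comparison and uniqueness}

\begin{lemma}\label{lem:comp}
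Let $n$ and $\tilde n$ be weak solutions with the same mass $M\le1$ and finite
first moments. Then $w=u-\tilde u$ satisfies
\[
\int w_+(t)+(1-M)\int_0^t(a-\tilde a)_+\dd s\le\int w_+(0)\,.
\]
\end{lemma}

\begin{proof}
Taking $\varphi(z)=\int_z^\infty\psi$ in \eqref{eq:weak}, with
$\psi\in C_c^\infty(0,\infty)$, shows that $\partial_tu=j$. Therefore
\[
\partial_tw=\partial_{zz}w+a\,\partial_zw+(a-\tilde a)\,\tilde n\,.
\]
The right-hand side is integrable in $(t,z)$ and $w(0)\in L^1$, so
$\frac{\rm d}{{\rm d}t}\int w_+=\int_{\{w>0\}}\partial_tw$. The last term
contributes at most $M(a-\tilde a)_+$.

For almost every $t$, the function $w(t,\cdot)$ is $C^1$ on $[0,\infty)$ and
vanishes at $0$, and both $w$ and $\partial_zw$ vanish at infinity. On a
component $(z_1,z_2)$ of $\{w>0\}$, where $z_2=\infty$ is allowed, we thus have
\[
\int_{z_1}^{z_2}(\partial_{zz}w+a\,\partial_zw)\dd z
=\partial_zw(z_2)-\partial_zw(z_1)\le-\partial_zw(z_1)\le0\,.
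\]
If $\partial_zw(0)=a-\tilde a$ is positive, one of the components has $z_1=0$.
So the first two terms contribute at most $-(a-\tilde a)_+$ in total.
\end{proof}

If the initial data coincide, the lemma gives $u\le\tilde u$, and
$\tilde u\le u$ by symmetry. This proves uniqueness.

\subsection{Long-time behaviour}\label{sec:long}

\subsubsection{Convergence to equilibrium at the critical mass}

Let $M=1$ and $h(z)=\alpha e^{-\alpha z}$ with $\alpha=1/J_0$. The first moment
is constant by \eqref{eq:moment}. Pinsker's inequality between the probability
densities $n(t)$ and $h$ therefore reads
\begin{equation}\label{eq:pinsker}
\tfrac12\|n(t)-h\|_1^2\le\int n\log\frac nh=S(t)-(\log\alpha-1)\,.
\end{equation}
Thus the non-increasing function $S$ is bounded below, and
$E=\int_0^\infty D\dd t$ is finite. We have to show that
$\lim_{t\to\infty}S(t)\le\log\alpha-1$.

\begin{lemma}\label{lem:key}
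For almost every $t$,
\[
S\le\int_0^1\log\big(av+\sqrt D\big)\dd v\,.
\]
\end{lemma}

\begin{proof}
As $\int n=1$ and $\int\partial_zn=-a$, we have
$\int_{\{n>0\}}j^2/n=I-2a^2+a^2=D$. Hence $\|j\|_1\le\sqrt D$. Integrating
$j=\partial_zn+an$ over $(z,\infty)$ gives
\[
n=a(1-u)-\int_z^\infty j\ \le\ a(1-u)+\sqrt D\,.
\]
Insert this in the logarithm in $S=\int n\log n$, and substitute $v=1-u$, for
which $\dd v=-n\dd z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main} (ii)]
Let $\bar a(T)=T^{-1}\int_0^Ta$. The function $\log(av+\sqrt D)$ is concave in
$(a,D)$, so Lemma \ref{lem:key} and Jensen's inequality give
\begin{equation}\label{eq:average}
S(T)\le\frac1T\int_0^TS\dd t\le\int_0^1\log\Big(\bar a(T)\,v+\sqrt{E/T}\Big)\dd v\,.
\end{equation}
We claim that $\liminf_{T\to\infty}\bar a(T)\le\alpha$. Otherwise
$\int_0^ta\ge\beta t-b$ for all $t$, with some $\beta>\alpha$ and $b\ge0$. By
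\eqref{eq:laplace}, the bounded function $y=1-\hat n$ solves
$y'=\lambda(\lambda+a)y-\lambda^2$. Hence
\[
\frac{y(0)}\lambda=\lambda\int_0^\infty\exp\Big(-\lambda^2t-\lambda\int_0^ta\Big)\dd t
\le\frac{e^{\lambda b}}{\lambda+\beta}\,.
\]
Letting $\lambda\to0$ gives $1/\alpha=J_0\le1/\beta$, a contradiction.

Letting $T\to\infty$ in \eqref{eq:average} along a sequence that realises the
lower limit, we find $\lim S\le\int_0^1\log(\alpha v)\dd v=\log\alpha-1$. We
conclude by \eqref{eq:pinsker}.
\end{proof}

\subsubsection{Self-similar decay below the critical mass}

Let $M<1$. Since $G'=-(\alpha+y)G$ and $G(0)=\alpha$, the function
\[
N(t,z)=\frac1{\sqrt{2t}}\,G\Big(\frac z{\sqrt{2t}}\Big)
\]
is a smooth, rapidly decaying solution of the equation for $t>0$. It has mass
$M$, boundary value $\alpha/\sqrt{2t}$, and first moment $\alpha(1-M)\sqrt{2t}$.
Let $U(t,z)=\int_0^zN$.

\begin{proof}[Proof of Theorem \ref{th:main} (i)]
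As $\tau\to0$,
\[
\int(u-U)_+(\tau)\le\int(M-U)(\tau)\to0\,,\qquad
\int(U-u)_+(\tau)\le J(\tau)\to J_0\,.
\]
Apply Lemma \ref{lem:comp} to $n$ and $N$ from time $\tau$, in both orders, and
let $\tau\to0$. This gives, for all $t>0$,
\begin{equation}\label{eq:two}
a(t)\le\frac\alpha{\sqrt{2t}}\,,\qquad\|u(t)-U(t)\|_1\le J_0\,.
\end{equation}
Now write Duhamel's formula for $n$ and for $N$ on $[t-\sigma,t]$, with
$\sigma\le t/2$. On this interval both boundary values are at most
$\alpha/\sqrt t$. By \eqref{eq:kernel} and \eqref{eq:two},
\begin{align*}
\|n(t)-N(t)\|_1
&\le\big\|R_\sigma\big[(u-U)(t-\sigma)\big]\big\|_1
+\frac{C\alpha}{\sqrt t}\int_0^\sigma\frac{\dd s}{\sqrt s}\\
&\le C\Big(\frac{J_0}{\sqrt\sigma}+\alpha\sqrt{\frac\sigma t}\Big)\,.
\end{align*}
For $t\ge4$ we may take $\sigma=\sqrt t$, and we obtain
$\|n(t)-N(t)\|_1\le C(J_0+\alpha)\,t^{-1/4}$. The profile in the theorem is
$N(t+\frac12)$. It differs from $N(t)$ by $O(1/t)$ in $L^1$, because
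$t\,\|\partial_tN(t)\|_1$ is constant by scaling.
\end{proof}

\subsection{Blow-up above the critical mass}\label{sec:BU}

\begin{proof}[Proof of Theorem \ref{th:BU}]
By \eqref{eq:laplace}, $\hat n'\ge\lambda^2\hat n$ as long as $\hat n\ge1$. Since
$\hat n(0)>1$, this holds on the whole interval of existence. Hence
$e^{\lambda^2t}\le\hat n(t)\le M$ on that interval.
\end{proof}

\begin{remark}
Lemmas \ref{lem:local} and \ref{lem:ident} do not use the condition $M\le1$. For
data with $M>1$, finite first moment and finite entropy, they give a local
solution to which the preceding proof applies. So $T^*<\infty$, and
$\int n(\log n)_+$ is unbounded as $t\to T^*$.
\end{remark}

\section{Conclusion}

The long-time behaviour of \eqref{eq:model} can be read from the cumulated
density $u$. Below the critical mass, $u$ stays at bounded $L^1$ distance from
its self-similar counterpart. At the critical mass, the dissipation controls how
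far $n$ is from a multiple of $1-u$. We have not tried to optimise the exponent
in Theorem \ref{th:main} (i). We have also left aside the other models of
\cite{CHMV}, namely those with exchange of markers at the boundary and those in
higher dimension.

\end{document}
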